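\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\DB}{\underline{\Omega}^0}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Nil}{Nil}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
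\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title{Cohomologically full singularities and reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the characteristic zero counterpart of $F$-fullness. If a complex scheme has dense $F$-full type, then each cohomology module of its dualizing complex is an essential extension of its Du Bois submodule. We prove that the converse is equivalent to the weak ordinarity conjecture. We also construct, in every dimension at least three, a normal isolated singularity that is cohomologically full although almost none of its reductions are.
\end{abstract}

\maketitle

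\section{Introduction}

Let $I$ be an ideal in a polynomial ring $S$ over a field. Eisenbud, Musta\c{t}\u{a} and Stillman \cite{EMS} asked when the natural maps
\[
\Ext^q_S(S/I,S)\longrightarrow H^q_I(S)
\]
are injective. Dao, De Stefani and Ma \cite{DDM} showed that injectivity for all $q$ depends only on the ring $S/I$, which is then called \emph{cohomologically full}. This property is what keeps local cohomology from jumping in the flat families studied in \cite{KK,CV}. Cohen--Macaulay rings, $F$-pure rings and Du Bois singularities all have it. In characteristic $p$ it coincides with \emph{$F$-fullness} \cite{MQ}: at every point, each local cohomology module is generated by the image of Frobenius.

Several classes of $F$-singularities correspond, under reduction modulo $p$, to classes of complex singularities. For instance, Schwede \cite{Sch09} proved that dense $F$-injective type implies Du Bois, and Bhatt, Schwede and Takagi \cite{BST} proved that the converse is equivalent to the weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas \cite{MS}. This paper treats the corresponding problem for $F$-fullness.

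\begin{question}\label{q1}
Which complex singularities have dense $F$-full type?
\end{question}

Since cohomological fullness makes sense over any field, it is the obvious candidate. One has to exclude nilpotents. Indeed, the square of the ideal of maximal minors of a generic $2\times3$ matrix defines a cohomologically full ring in characteristic zero \cite{RWW}, but not in characteristic $p$, by the vanishing theorem of Peskine and Szpiro \cite{PS}. This leaves the following.

\begin{question}\label{q2}
Does every reduced, or at least every normal, cohomologically full complex singularity have dense $F$-full type?
\end{question}

The graded case points to a positive answer. Under suitable hypotheses, a graded ring in characteristic zero is cohomologically full exactly when its intermediate local cohomology is generated in degree zero \cite{DDM}, and for cones over smooth varieties this turns Question \ref{q2} into a question about ordinarity. To our knowledge, neither question has been answered in general.

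Let $X$ be an affine scheme of finite type over $\CC$, with dualizing complex $\omega_X^\bullet$ and zeroth Du Bois complex $\DB_X$. Put $\underline\omega_X^\bullet=R\mathcal{H}om(\DB_X,\omega_X^\bullet)$. The maps $h^i(\underline\omega_X^\bullet)\to h^i(\omega_X^\bullet)$ are injective by \cite{KS,MSS}. Recall that a submodule is \emph{essential} if it meets every nonzero submodule nontrivially.

\begin{definition}
The scheme $X$ is \emph{essentially Du Bois} if $h^i(\underline\omega_X^\bullet)$ is an essential submodule of $h^i(\omega_X^\bullet)$ for every $i$.
\end{definition}

Du Bois schemes have this property. So do all Cohen--Macaulay schemes, because at each generic point the submodule is the socle of the canonical module. Our first two theorems address Question \ref{q1}, with no reducedness assumption.

\begin{headthm}[Theorem \ref{thm_necessary}]\label{thmA}
For every affine scheme of finite type over $\CC$,
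\[
\text{dense $F$-full type}\ \Longrightarrow\ \text{essentially Du Bois}\ \Longrightarrow\ \text{cohomologically full}.
\]
\end{headthm}

We do not prove the converse of the first implication unconditionally. We show that it is exactly as strong as weak ordinarity.

\begin{headthm}[Theorem \ref{thm_converse}]\label{thmB}
The following statements are equivalent.
\begin{enumerate}[\rm (a)]
\item The weak ordinarity conjecture holds.
\item Every essentially Du Bois scheme has dense $F$-full type.
\item Every affine Du Bois scheme has dense $F$-full type.
\end{enumerate}
\end{headthm}

Even (a)$\Rightarrow$(c) is not a formal consequence of the $F$-injective case, since $F$-injective rings need not be $F$-full \cite{MSS,DPS}. Our third theorem answers Question \ref{q2} in the negative, unconditionally.

\begin{headthm}[Theorems \ref{thm_local} and \ref{thm_graded}]\label{thmC}
For every $d\ge3$ there exist
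\begin{enumerate}[\rm (i)]
\item a normal affine complex variety of dimension $d$ with one singular point, and
\item a normal standard graded $\CC$-domain of dimension $d+1$,
\end{enumerate}
that are cohomologically full, while almost all of their reductions fail to be $F$-full.
\end{headthm}

The bound in (i) is optimal, as normal surfaces are Cohen--Macaulay. In that example $H^{i+1}_\mm$ is a vector space of dimension $\binom{d-1}{i}$ for $1\le i\le d-2$. It is spanned by topological classes, and these lift to every thickening. The Du Bois complex accounts for only $\binom{d-2}{i}$ of the dimensions.

The paper is organized as follows. Section \ref{sec_prelim} collects the facts we use. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec_necessary} and \ref{sec_converse}. Section \ref{sec_isolated} gives criteria for isolated singularities, and Section \ref{sec_examples} contains the constructions for Theorem \ref{thmC}.

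\section{Preliminaries}\label{sec_prelim}

We fix the following notation through Section \ref{sec_isolated}.

\begin{setup}\label{setup}
Let $k$ be a perfect field, $S=k[x_1,\dots,x_n]$, and $\omega=\omega_S$. Let $X=\Spec(S/I)$ and $U=\bA^n\setminus X$. After adding variables we assume that $I$ has height at least two. Put
\[
N^q(X)=\Ext^q_S(S/I,\omega).
\]
This module vanishes for $q\le1$. For $q\ge2$ we have $N^q(X)=\Ext^{q-1}_S(I,\omega)$ and $H^q_I(\omega)=H^{q-1}(U,\omega)$, and the natural map $N^q(X)\to H^q_I(\omega)$ is restriction to $U$.
\end{setup}

The scheme $X$ is cohomologically full if all these maps are injective. By local duality and \cite[\S2]{DDM}, this can be tested at each closed point on any presentation $\OO_{X,x}=A/J$ with $A$ regular local and containing a field: the maps $H^i_\mm(A/J^t)\to H^i_\mm(A/J)$ must be surjective for all $i\ge0$ and $t\ge1$. Surjectivity is automatic for $i=\dim A/J$.

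\subsection{Cartier operators}
Let $\operatorname{char}k=p>0$. The dual of Frobenius is an additive map $C\colon N^q(X)\to N^q(X)$ with $C(a^pv)=aC(v)$. It commutes with the maps induced by closed immersions $X'\subset X$, and with restriction to $U$, where $C$ is induced by the Cartier operator on $\omega$. Put
\[
\Nil^q(X)=\{v\in N^q(X)\mid C(av)=0\text{ for all }a\in S\}.
\]
The next lemma is standard; see \cite[\S2]{DDM} and \cite{BB}.

\begin{lemma}\label{lem_nil}
The scheme $X$ is $F$-full if and only if it is cohomologically full, if and only if $\Nil^q(X)=0$ for all $q$.
\end{lemma}
\begin{proof}
The submodule $\Nil^q(X)$ is the kernel of the adjoint of $C$,
\[
N^q(X)\longrightarrow F^!N^q(X)=\Ext^q_S(S/I^{[p]},\omega).
\]
At each prime this map is Matlis dual to the linearized Frobenius on local cohomology. The direct limit of its iterates is $H^q_I(\omega)$, and $F^!$ is exact.
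\end{proof}

\subsection{The Du Bois submodule}
Let $k=\CC$. The complex $\DB_X$ of \cite{DB} is functorial, depends only on $X_{\rm red}$, and receives a natural map from $\OO_X$. This map is an isomorphism for smooth varieties and simple normal crossing divisors. If $\rho\colon Y\to X$ is proper and is an isomorphism outside a closed subset $Z\subset X$, there is an exact triangle
\begin{equation}\label{eq_triangle}
\DB_X\longrightarrow R\rho_*\DB_Y\oplus\DB_Z\longrightarrow R\rho_*\DB_{\rho^{-1}(Z)}\xrightarrow{+1}.
\end{equation}
For any closed subscheme $X\subset\bA^n$, put $K^q(X)=\Ext^q_S(\DB_X,\omega)$.

\begin{theorem}[{\cite{KS,MSS}; see also \cite{MP}}]\label{thm_inj}
For every closed subscheme $X\subset\bA^n_\CC$ and every $q$, the composite $K^q(X)\to\Ext^q_S(\OO_X,\omega)\to H^q_X(\omega)$ is injective.
\end{theorem}

We regard $K^q(X)$ as a submodule of $N^q(X)$. Then $X$ is essentially Du Bois exactly when this submodule is essential for all $q\ge2$.

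We use Schwede's description of it \cite{Sch07}. Let $\pi\colon V\to\bA^n$ be a projective log resolution of $I$ that is an isomorphism over $U$, and let $G=\pi^{-1}(X)_{\rm red}$. By \eqref{eq_triangle}, the fiber of $\OO_{\bA^n}\to\DB_X$ is $R\pi_*\OO_V(-G)$. Hence, for $q\ge2$, the inclusion $K^q(X)\subset N^q(X)$ is the map
\begin{equation}\label{eq_K}
H^{q-1}(V,\omega_V(G))\longrightarrow\Ext^{q-1}_S(I,\omega)
\end{equation}
dual to $I\to R\pi_*\OO_V(-G)$. Given such a resolution, \eqref{eq_K} is defined in any characteristic. Its composite with $N^q(X)\to H^{q-1}(U,\omega)$ is restriction to $U$. In characteristic $p$ it commutes with $C$, because $I\to R\pi_*\OO_V(-G)$ commutes with Frobenius.

\subsection{Reduction modulo $p$}
Finitely many objects of finite type over $\CC$ have a model over a finitely generated $\ZZ$-subalgebra $\Lambda\subset\CC$, which we enlarge when necessary. A subscript $s$ denotes the fiber over a closed point $s\in\Spec\Lambda$. \emph{Almost all} $s$ means all closed points of a dense open subset. The scheme $X$ has \emph{dense $F$-full type} if $X_s$ is $F$-full for a dense set of $s$.

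By generic freeness, the kernel, image and cokernel of a given map of coherent sheaves commute with reduction for almost all $s$. The same holds for Ext modules and for higher direct images under projective morphisms; see \cite[\S2]{MS}. In particular $N^q(X)_s=N^q(X_s)$, and $K^q(X)_s$ is the image of the map \eqref{eq_K} for $\pi_s$.

The \emph{weak ordinarity conjecture} \cite{MS} says that, for every smooth connected projective complex variety $Q$ of dimension $m$, Frobenius is bijective on $H^m(Q_s,\OO_{Q_s})$ for a dense set of $s$. We need the following consequence, due to Musta\c{t}\u{a} and Srinivas for $i=0$.

\begin{theorem}[{\cite{BST}}]\label{thm_BST}
Assume the weak ordinarity conjecture. Let $\pi\colon V\to T$ be a projective morphism of complex varieties, with $V$ smooth, and let $G$ be a reduced simple normal crossing divisor on $V$. Then, for a dense set of $s$, the Cartier operator on $R^i\pi_{s*}\omega_{V_s}(G_s)$ is surjective for all $i\ge0$.
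\end{theorem}

For finitely many such data with $\pi$ birational and $T$ affine, one dense set works for all of them. To see this, apply the theorem to the product and use the K\"unneth formula.

\section{Singularities of dense $F$-full type}\label{sec_necessary}

In this section we prove Theorem \ref{thmA}. As in \cite{Sch09}, we use that iterating $C$ lowers the order of poles along $G$. We apply this to socles, on which $F$-fullness makes $C$ surjective.

\begin{proposition}\label{prop_charp}
Assume Setup \ref{setup} with $\operatorname{char}k=p>0$, and let $\pi$ be a log resolution as above. If $X$ is $F$-full, then the image $K$ of \eqref{eq_K} is essential in $N=N^q(X)$ for every $q\ge2$.
\end{proposition}
\begin{proof}
Every nonzero submodule of $N$ has an associated prime. So it suffices to show that, for every prime $\qq\subset S$, the socle $\Sigma$ of $N_\qq$ lies in $K_\qq$.

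For $a\in\qq$ and $v\in\Sigma$ we have $aC(v)=C(a^pv)=0$, so $C(\Sigma)\subset\Sigma$. Let $\kappa$ be the residue field at $\qq$. By Lemma \ref{lem_nil}, the map
\[
F_*\Sigma\longrightarrow\Hom_\kappa(F_*\kappa,\Sigma),\qquad v\longmapsto\big(a\mapsto C(av)\big),
\]
is injective. Both sides have dimension $[\kappa:\kappa^p]\dim_\kappa\Sigma$ over $\kappa$, so it is bijective. Evaluating at $a=1$ gives $C(\Sigma)=\Sigma$.

By Lemma \ref{lem_nil} again, $N$ is a submodule of
\[
H^{q-1}(U,\omega)=\varinjlim_m H^{q-1}(V,\omega_V(mG)).
\]
Since $\Sigma$ is finitely generated, it lies in the image of $H^{q-1}(V,\omega_V(p^eG))_\qq$ for some $e$. The operator $C^e$ sends $\omega_V(p^eG)$ to $\omega_V(G)$. Therefore $\Sigma=C^e(\Sigma)\subset K_\qq$.
\end{proof}

\begin{theorem}\label{thm_necessary}
Assume Setup \ref{setup} with $k=\CC$.
\begin{enumerate}[\rm (i)]
\item If $X$ is not essentially Du Bois, then $X_s$ fails to be $F$-full for almost all $s$.
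\item If $X$ is essentially Du Bois, then $X$ is cohomologically full.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) There are $q\ge2$ and a nonzero submodule $P\subset N^q(X)$ such that $P\oplus K^q(X)\to N^q(X)$ is injective. For almost all $s$, we have $P_s\ne0$ and $P_s\oplus K^q(X)_s\to N^q(X_s)$ is injective. By Proposition \ref{prop_charp}, $X_s$ is not $F$-full.

(ii) By Theorem \ref{thm_inj}, the kernel of $N^q(X)\to H^q_I(\omega)$ meets $K^q(X)$ trivially. Hence it is zero.
\end{proof}

\section{The converse and weak ordinarity}\label{sec_converse}

Theorem \ref{thm_BST} makes $C$ surjective on $K^q(X)_s$. Two things separate this from $F$-fullness. Surjectivity need not pass to submodules, and over an imperfect field it does not imply that the adjoint of $C$ is injective. The next two lemmas deal with these points in turn.

\begin{lemma}\label{lem_torsion}
Assume Setup \ref{setup} with $k=\CC$. Let $0\ne f\in S$, $D=V(f)$ and $q\ge2$. The image of $K^q(X\cap D)\to K^q(X)$ is the submodule of elements killed by a power of $f$.
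\end{lemma}
\begin{proof}
The image is supported on $D$, which gives one inclusion. Applying \eqref{eq_triangle} to $X\to X\cup D$ gives an exact sequence
\[
K^q(X\cap D)\longrightarrow K^q(X)\oplus K^q(D)\longrightarrow K^q(X\cup D).
\]
The last module embeds in $H^q_{X\cup D}(\omega)$ by Theorem \ref{thm_inj}. Since $H^q_D(\omega)=0$ for $q\ge2$, this in turn embeds in $H^q_X(\omega)_f$. So $f$ is a nonzerodivisor on $K^q(X\cup D)$. If $v\in K^q(X)$ is killed by a power of $f$, then $(v,0)$ maps to zero and hence comes from $K^q(X\cap D)$.
\end{proof}

\begin{lemma}\label{lem_matrix}
Let $(A,\mm)$ be the local ring at a closed point of a smooth variety over a finite field. Let $t_1,\dots,t_r$ be a regular system of parameters and $t=t_1\cdots t_r$, with $t=1$ if $r=0$. Let $T$ be a finite free $A$-module with an additive operator $C$ satisfying $C(a^pv)=aC(v)$. If $C(t^{p-1}T)=T$, then no nonzero $v\in T$ satisfies $C(Av)=0$.
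\end{lemma}
\begin{proof}
The module $F_*A$ is free on the monomials in the $t_i$ with exponents less than $p$. The projection $\Phi$ to the coefficient of $t^{p-1}$ freely generates $\Hom_A(F_*A,A)$ over $F_*A$. Thus, in a basis of $T$, we have $C(v)=\Phi(Mv)$ for a square matrix $M$, where $\Phi$ is applied to each coordinate.

Since $t^{p-1}\mm\subset\mm^{[p]}$, the reduction of $C(t^{p-1}v)$ modulo $\mm$ is the coordinatewise $p$-th root of the reduction of $Mv$. The hypothesis therefore makes $M$ invertible. If $C(Av)=0$, then $Mv=0$, and so $v=0$.
\end{proof}

\begin{theorem}\label{thm_converse}
Statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{thmB} are equivalent.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $X$ be essentially Du Bois. We make some choices for each of the finitely many pairs $(q,\pp)$ with $\pp\in\Ass N^q(X)$. Write $N=N^q(X)$, $K=K^q(X)$, $Z=V(\pp)$ and $r=\dim Z$.

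Choose $0\ne f\in\pp$ outside every associated prime of $N$ that does not contain $\pp$. Let $T\subset K$ be the $f$-power torsion submodule. It is supported on $Z$. By Lemma \ref{lem_torsion}, it is the image of $K^q(X')$, where $X'=X\cap V(f)$.

If $v\in N$ is killed by $\pp$, then $av\in K$ for some $a\notin\pp$. This is clear if the annihilator of $v$ is larger than $\pp$, and otherwise it holds because $K$ is essential. By finite generation, there is $h\notin\pp$ with
\begin{equation}\label{eq_h}
h\cdot(0:_N\pp)\subset T.
\end{equation}

Let $\pi\colon V\to\bA^n$ be a log resolution for $X'$ as in Section \ref{sec_prelim}, with divisor $G$. Choose general affine linear functions $t_1,\dots,t_r$, and let $t$ be their product. By Bertini's theorem, $G+\operatorname{div}(\pi^*t)$ is a reduced simple normal crossing divisor. Moreover, the $t_i$ form a regular system of parameters at some smooth closed point $z\in Z$ where $T/\pp T$ is free over $\OO_{Z,z}$.

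Now reduce all these data. For almost all $s$, the ideal $\pp_s$ is prime, $h\notin\pp_s$, and \eqref{eq_h} and the assertions about $z$ persist. Also, every associated prime of $N_s$ has the form $\pp_s$ with $\pp\in\Ass N$. Indeed, primary decomposition gives a finite filtration of $N$ each of whose quotients embeds in a finite free $S/\pp$-module for some $\pp\in\Ass N$, and these embeddings persist.

We have $\omega_V(G+\operatorname{div}(\pi^*t))=t^{-1}\omega_V(G)$ and $C(t^{-1}v)=t^{-1}C(t^{p-1}v)$. So Theorem \ref{thm_BST} gives a dense set of $s$ for which $v\mapsto C(t^{p-1}v)$ is surjective on $K^q(X')_s$, simultaneously for all pairs $(q,\pp)$. Fix such an $s$ in the open set found above. Passing to images in $N_s$, we get
\[
C(t^{p-1}T_s)=C(T_s)=T_s.
\]
For $e\gg0$ it follows that $\pp_sT_s=C^e(\pp_s^{[p^e]}T_s)=0$. Thus the stalk of $T_s$ at $z_s$ is a free $\OO_{Z_s,z_s}$-module, and Lemma \ref{lem_matrix} applies to it.

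Suppose that $\Nil^q(X_s)\ne0$. Then it contains an element $v$ with annihilator $\pp_s$ for one of our pairs $(q,\pp)$. By \eqref{eq_h}, $hv\in T_s\cap\Nil^q(X_s)$. The annihilator of $hv$ is still $\pp_s$, so $hv$ is nonzero in the stalk at $z_s$. This contradicts Lemma \ref{lem_matrix}. Hence $X_s$ is $F$-full by Lemma \ref{lem_nil}.

(b)$\Rightarrow$(c). This is immediate.

(c)$\Rightarrow$(a). We use a cone over a product with $\PP^1$, as in \cite{HS}. Let $Q$ be smooth, connected and projective of dimension $m\ge1$, and let $E=Q\times\PP^1$. Choose a very ample $L$ with $H^i(E,L^j)=0$ for $i,j>0$. The normal ring $R=\bigoplus_{j\ge0}H^0(E,L^j)$ is Du Bois, by \eqref{eq_triangle} applied to the total space of $L^{-1}$. By Kodaira vanishing,
\[
H^{m+1}_\mm(R)=\bigoplus_{j\in\ZZ}H^m(E,L^j)
\]
is concentrated in degree zero. The dual Ext module commutes with reduction, so $H^{m+1}_\mm(R_s)=H^m(Q_s,\OO_{Q_s})$ for almost all $s$. If $R_s$ is $F$-full, the image of Frobenius spans this vector space. The ground field is finite, so Frobenius is bijective on it.
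\end{proof}

\section{Isolated singularities}\label{sec_isolated}

We now compare the two characteristic zero conditions in the following situation.

\begin{setup}\label{setup_iso}
Let $X\subset\bA^n_\CC$ be a normal variety of dimension $d\ge3$ that is smooth outside a point $x$, and let $(R,\mm)=\OO_{X,x}$. Let $\rho\colon Y\to X$ be a resolution obtained by blowing up an ideal $\mathfrak a$ cosupported at $x$, such that $E=\rho^{-1}(x)_{\rm red}$ is a simple normal crossing divisor. For $i\ge1$ put $M^i=H^i(Y,\OO_Y)$, an $R$-module of finite length.
\end{setup}

By GAGA and the theorem on formal functions, the inclusion of the constants into the structure sheaves of the infinitesimal neighborhoods of $E$ defines a map
\[
\tau\colon H^i(E,\CC)\longrightarrow\varprojlim_jH^i(\OO_{jE})=M^i.
\]
Part (iii) below rests on the familiar fact that topological classes lift to thickenings; compare \cite{Ogu,KS,MSS}. For the role of $H^i(E,\OO_E)$ in positive characteristic, see also \cite{ST}.

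\begin{proposition}\label{prop_iso}
Assume Setup \ref{setup_iso}, and let $i$ range over $1\le i\le d-2$.
\begin{enumerate}[\rm (i)]
\item Restriction to $Y\setminus E$ gives isomorphisms $M^i\cong H^{i+1}_\mm(R)$.
\item $X$ is essentially Du Bois if and only if $\dim M^i/\mm M^i=\dim H^i(E,\OO_E)$ for all such $i$.
\item If the image of $\tau$ generates $M^i$ for all such $i$, then $X$ is cohomologically full.
\end{enumerate}
\end{proposition}
\begin{proof}
Grauert--Riemenschneider vanishing and duality give $H^j_E(Y,\OO_Y)=0$ for $j<d$; see \cite{HO}. This proves (i).

The same vanishing and \eqref{eq_triangle} give $\mathbb H^{i+1}_x(\DB_X)\cong H^i(E,\OO_E)$. By local duality, $K^{n-i-1}(X)$ is therefore killed by $\mm$ and has the same dimension as $H^i(E,\OO_E)$. It is essential in the finite length module $N^{n-i-1}(X)$ exactly when it is the whole socle, and the socle is dual to $M^i/\mm M^i$. The only remaining nonzero $N^q(X)$ is $N^{n-d}(X)=\omega_X$. This module is torsion-free and agrees with $K^{n-d}(X)$ on the smooth locus, so that inclusion is always essential. This proves (ii).

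For (iii), write $R=A/J$ with $A$ the local ring of $\bA^n$ at $x$, and put $R_t=A/J^t$. Let $Y_t$ be the blow-up of $\Spec R_t$ along the preimage of $\mathfrak aR$. It is a nilpotent thickening of $Y\times_X\Spec R$, and it is isomorphic to $\Spec R_t$ over the punctured spectrum. Its closed fiber has underlying space $E$. The construction of $\tau$ thus applies to $Y_t$, and gives maps
\[
H^i(E,\CC)\longrightarrow H^i(Y_t,\OO_{Y_t})\longrightarrow H^{i+1}_\mm(R_t)
\]
compatible as $t$ varies. So the image of $H^{i+1}_\mm(R_t)\to H^{i+1}_\mm(R)\cong M^i$ is a submodule containing the image of $\tau$, hence it is all of $M^i$. Finally, $H^0_\mm(R)=H^1_\mm(R)=0$, and surjectivity in degree $d$ is automatic.
\end{proof}

\section{Examples}\label{sec_examples}

In this section we prove Theorem \ref{thmC}. We start with the resolution of a cone and reglue the formal neighborhood of its exceptional divisor, so that $\tau$ is nonzero on the class of a holomorphic $1$-form. A related use of a first order thickening is Hartshorne's nonprojective double plane \cite[Exercise III.5.9]{Har}. The gluing method is that of primitive multiple schemes \cite{Dre}.

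\begin{setup}\label{setup_ex}
Let $d\ge3$ and $g=d-2$. Let $B$ be a complex abelian variety of dimension $g$ with a very ample line bundle $\Theta$. On $W=B\times\PP^1$ write $\OO(a,b)=\Theta^a\boxtimes\OO_{\PP^1}(b)$. Let $\phi\colon E\to W$ be the double cover branched along a smooth divisor $\Delta\in|\OO(2,6)|$, with $\phi_*\OO_E=\OO\oplus\OO(-1,-3)$. Put $L=\phi^*\OO(1,1)$.
\end{setup}

Then $E$ is a smooth connected projective variety of dimension $d-1$, and $L$ is ample and globally generated. We have
\begin{equation}\label{eq_split}
\phi_*L^j=\OO(j,j)\oplus\OO(j-1,j-3).
\end{equation}
We call the two summands even and odd. Let $\eta$ be a generator of the one-dimensional space $H^1(W,\OO(0,-2))\subset H^1(E,L)$.

\begin{lemma}\label{lem_cohom}
Assume Setup \ref{setup_ex}.
\begin{enumerate}[\rm (i)]
\item $H^i(E,L^j)=0$ for $i\ge1$ and $j\ge2$.
\item For $0\le i\le g$, the space $H^i(E,\OO_E)=H^i(B,\OO_B)$ is even and has dimension $\binom gi$.
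\item $H^0(E,L)$ is even. For $1\le i\le g$, the space $H^i(E,L)=H^{i-1}(B,\OO_B)\cup\eta$ is odd and has dimension $\binom g{i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the K\"unneth formula to \eqref{eq_split}. The bundle $\OO(a,b)$ has no higher cohomology if $a\ge1$ and $b\ge-1$. The bundle $\OO(-1,-3)$ has cohomology only in degree $g+1$. Finally, $H^i(W,\OO(0,-2))=H^{i-1}(B,\OO_B)\otimes H^1(\PP^1,\OO(-2))$.
\end{proof}

\subsection{The formal neighborhood}
Let $\DD$ be the sheaf of degree zero $\CC$-derivations of $\bigoplus_{j\ge0}L^j$. It fits into the Atiyah sequence $0\to\OO_E\to\DD\to T_E\to0$. For $j\ge0$, the derivations of degree $j$ form the sheaf $\DD\otimes L^j$. Let $\alpha\in H^0(E,\Omega^1_E)$ be the pullback of a nonzero $1$-form on $B$. We also write $\alpha$ for the contraction $\DD\to T_E\to\OO_E$.

\begin{lemma}\label{lem_der}
We have $H^2(E,\DD\otimes L^j)=0$ for $j\ge2$. There is a class $\xi\in H^1(E,\DD\otimes L)$ with $\alpha(\xi)=\eta$.
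\end{lemma}
\begin{proof}
Let $\DD_W$ be the analogous sheaf for $(W,\OO(1,1))$. By the Euler sequence on $\PP^1$, the kernel of its projection to the pullback $\OO^{\oplus g}$ of $T_B$ is $\OO(0,1)^{\oplus2}$. So we have
\begin{equation}\label{eq_DW}
0\longrightarrow\OO(0,1)^{\oplus2}\longrightarrow\DD_W\longrightarrow\OO^{\oplus g}\longrightarrow0.
\end{equation}
Identify $\Delta$ with the ramification divisor in $E$. The injection $\DD\to\phi^*\DD_W$ has the same cokernel as $T_E\to\phi^*T_W$, namely the normal bundle of $\Delta$ in $W$. This gives
\begin{equation}\label{eq_DE}
0\longrightarrow\DD\otimes L^j\longrightarrow\phi^*\DD_W\otimes L^j\longrightarrow\OO(j+2,j+6)|_\Delta\longrightarrow0.
\end{equation}
For $j\ge1$ the last term has no $H^1$, because $H^1(W,\OO(j+2,j+6))$ and $H^2(W,\OO(j,j))$ vanish. For $j\ge2$ the middle term has no higher cohomology, by \eqref{eq_split} and \eqref{eq_DW}. This proves the first assertion.

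Since $\OO(0,-1)$ has no cohomology, \eqref{eq_DW} gives
\[
H^1(W,\DD_W\otimes\OO(0,-2))\cong H^0(B,T_B)\otimes\CC\eta.
\]
Take the class corresponding to $v\otimes\eta$, where $\alpha(v)=1$. By \eqref{eq_split} it lies in $H^1(E,\phi^*\DD_W\otimes L)$, and by \eqref{eq_DE} it lifts to a class $\xi\in H^1(E,\DD\otimes L)$. Contraction with $\alpha$ factors through $\phi^*\DD_W$, so $\alpha(\xi)=\eta$.
\end{proof}

Let $\GG$ be the sheaf of filtered $\CC$-algebra automorphisms of $\prod_{j\ge0}L^j$ that induce the identity on the associated graded algebra. Let $\GG_j$ consist of those $\gamma$ for which $\gamma-1$ raises the filtration by at least $j$. Then $\GG_1=\GG$, and $\GG_j/\GG_{j+1}$ is central in $\GG/\GG_{j+1}$. Taking the leading term of $\gamma-1$ identifies $\GG_j/\GG_{j+1}$ with $\DD\otimes L^j$; the inverse is given by the exponential.

Represent $\xi$ by a cocycle $(\xi_{ab})$ on a finite affine cover of $E$. The obstruction to lifting a cocycle from $\GG/\GG_j$ to $\GG/\GG_{j+1}$ lies in $H^2(E,\DD\otimes L^j)$. By Lemma \ref{lem_der}, $(\xi_{ab})$ lifts step by step to a cocycle with values in $\GG$. Regluing $\prod_jL^j$ by this cocycle gives a regular formal scheme $\mathfrak Y$ of dimension $d$. It has an invertible ideal of definition $\II$ with $\II^j/\II^{j+1}\cong L^j$.

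\begin{proposition}\label{prop_alg}
There is a resolution $\rho\colon Y\to X$ as in Setup \ref{setup_iso}, with exceptional divisor $E$, whose formal completion along $E$ is $\mathfrak Y$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_cohom}(i), a basis of $H^0(E,L)$ lifts to global sections of $\II$. These generate $\II$. They define an adic morphism $\mathfrak Y\to\Spf A$ with closed fiber $E$, where $(A,\nn)$ is a power series ring over $\CC$. Since $\II|_E=L$ is ample, Grothendieck's algebraization theorem \cite[5.4.5]{EGA} shows that $\mathfrak Y$ is the completion of a projective $A$-scheme $Y'$. This scheme is regular and connected, and $\nn\OO_{Y'}=\OO_{Y'}(-E)$ is ample.

The ring $R'=H^0(Y',\OO_{Y'})$ is finite over $A$, and is a complete normal local domain. Over the punctured spectrum of $A$ the ample bundle $\OO_{Y'}(-E)$ is trivial, so $Y'$ is finite there. Hence $Y'\to\Spec R'$ is an isomorphism away from the closed point. In particular $R'$ has dimension $d$ and is regular on its punctured spectrum. Moreover, $Y'$ is the blow-up of the ideal $H^0(Y',\OO_{Y'}(-mE))$ for sufficiently divisible $m$, and this ideal is primary to the maximal ideal.

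By Artin's theorem \cite[Theorem 3.8]{Art} (see also \cite{Elk}), a complete normal local $\CC$-algebra with residue field $\CC$ and an isolated singularity is the completed local ring of a variety. Write $R'\cong\widehat\OO_{X,x}$, with $X$ affine, normal, and smooth outside $x$. The primary ideal above is extended from $\OO_{X,x}$. Its blow-up $Y\to X$ satisfies $Y\times_X\Spec R'=Y'$, and has the required properties.
\end{proof}

\subsection{The isolated singularity}
We can now compute its local cohomology.

\begin{theorem}\label{thm_local}
Let $(X,x)$ be as in Proposition \ref{prop_alg}. For $1\le i\le d-2$, the map $\tau\colon H^i(E,\CC)\to M^i$ is surjective, and
\[
H^{i+1}_\mm(R)\cong(R/\mm)^{\oplus\binom{d-1}{i}}.
\]
Consequently $X$ is cohomologically full but not essentially Du Bois, and $X_s$ fails to be $F$-full at $x_s$ for almost all $s$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem_cohom}(i) and formal functions, $M^i=H^i(\OO_{2E})$ for $i\ge1$. Consider the sequence $0\to L\to\OO_{2E}\to\OO_E\to0$. By Hodge theory $H^j(E,\CC)\to H^j(E,\OO_E)$ is surjective for all $j$, and it factors through $H^j(\OO_{2E})$. So all connecting maps vanish, and we get exact sequences
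\begin{equation}\label{eq_M}
0\longrightarrow H^i(E,L)\longrightarrow M^i\longrightarrow H^i(E,\OO_E)\longrightarrow0.
\end{equation}
For $1\le i\le g$, Lemma \ref{lem_cohom} gives $\dim M^i=\binom g{i-1}+\binom gi=\binom{d-1}i$.

An element $f\in\mm$ restricts on $2E$ to a section $\bar f\in H^0(E,L)$. Multiplication by $f$ on $M^i$ factors through
\[
\bar f\colon H^i(E,\OO_E)\longrightarrow H^i(E,L).
\]
For $1\le i\le g$, the source and $\bar f$ are even while the target is odd. So this map is zero, and $\mm M^i=0$. The formula for $H^{i+1}_\mm(R)$ now follows from Proposition \ref{prop_iso}(i).

Next we compute $\tau([\alpha])$. On each chart used for the gluing, the surjection $\OO_{2E}\to\OO_E$ has a $\CC$-algebra section $\sigma_a$. Up to a common sign, $\sigma_b-\sigma_a$ is the derivation $\OO_E\to L$ induced by $\xi_{ab}$. Pass to the analytic topology and refine the cover so that $\alpha=du_a$ on each chart. The locally constant functions $u_b-u_a$ represent $\pm[\alpha]\in H^1(E,\CC)$. In $\OO_{2E}$ we have
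\[
\sigma_b(u_b)-\sigma_a(u_a)=(\sigma_b-\sigma_a)(u_b)+(u_b-u_a)=\pm\alpha(\xi_{ab})+(u_b-u_a).
\]
The left side is a coboundary. Therefore $\tau([\alpha])=\pm\alpha(\xi)=\pm\eta$.

The map $H^*(E,\CC)\to H^*(\OO_{2E})$ is a ring homomorphism. If $\beta\in H^{i-1}(E,\CC)$ has image $\bar\beta\in H^{i-1}(E,\OO_E)$, then $\tau(\beta\cup[\alpha])=\pm\bar\beta\cup\eta$. By Lemma \ref{lem_cohom}(iii), these classes fill $H^i(E,L)$. The image of $\tau$ also surjects onto $H^i(E,\OO_E)$, so $\tau$ is surjective by \eqref{eq_M}.

By Proposition \ref{prop_iso}(iii), $X$ is cohomologically full. On the other hand,
\[
\dim M^i/\mm M^i=\binom{d-1}{i}>\binom{d-2}{i}=\dim H^i(E,\OO_E),
\]
so $X$ is not essentially Du Bois by Proposition \ref{prop_iso}(ii). The last assertion follows from Theorem \ref{thm_necessary}(i), since $X_s$ is smooth outside $x_s$.
\end{proof}

\subsection{A homogeneous prime ideal}
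Finally, we transfer the example to the graded setting.

\begin{theorem}\label{thm_graded}
For every $d\ge3$ there is a homogeneous prime ideal $J$ in a standard graded polynomial ring $P$ over $\CC$ such that $P/J$ is normal of dimension $d+1$ and cohomologically full, while $P_s/J_s$ fails to be $F$-full for almost all $s$.
\end{theorem}
\begin{proof}
Compactify the variety $X$ of Theorem \ref{thm_local} and resolve at infinity. This gives a normal projective variety $Z$ whose only singular point is $x$. Embed $Z$ by a sufficiently high power of an ample line bundle, with homogeneous coordinate ring $P/J$. We may assume that:
\begin{enumerate}[(1)]
\item $P/J$ is normal, and $H^i(Z,\OO_Z(j))=0$ for $i,j>0$;
\item $H^i_x(Z,\OO_Z(j))\to H^i(Z,\OO_Z(j))$ is bijective for $i<d$ and $j<0$.
\end{enumerate}
For (2), note that $h^{-i}(\omega_Z^\bullet)$ is supported at $x$ when $i<d$. The map in question is dual to the edge map
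\[
\mathbb H^{-i}(Z,\omega_Z^\bullet(-j))\longrightarrow H^0(Z,h^{-i}(\omega_Z^\bullet)(-j)),
\]
which is bijective by Serre vanishing.

Put $Z_t=\Proj(P/J^t)$. Since $P/J$ has depth at least two, graded local duality reduces its fullness to the surjectivity of
\[
H^i(Z_t,\OO_{Z_t}(j))\longrightarrow H^i(Z,\OO_Z(j))\qquad(1\le i\le d,\ j\in\ZZ,\ t\ge1).
\]
This is automatic for $i=d$, and holds for $j>0$ by (1). Every class coming from $H^i_x(Z,\OO_Z(j))$ lifts, because $\OO_{Z,x}$ is cohomologically full. By (2), this settles $j<0$.

It remains to lift a class $c\in H^i(Z,\OO_Z)$ with $i\ge1$. Let $\rho\colon\widetilde Z\to Z$ be the resolution with exceptional divisor $E$. Regard $\rho^*c$ as a class $\beta\in H^i(\widetilde Z,\CC)$ of Hodge type $(0,i)$. Since $E$ is contracted to a point, $\rho^*c$ restricts to zero in $H^i(E,\OO_E)$. As $E$ is smooth, this means that $\beta|_E=0$. Thus $\beta$ comes from $H^i(\widetilde Z,E;\CC)=H^i(Z,x;\CC)$, and we can write $\beta=\rho^*\gamma$ with $\gamma\in H^i(Z,\CC)$.

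The image $\bar\gamma\in H^i(Z,\OO_Z)$ of $\gamma$ lifts to every $Z_t$. The difference $c-\bar\gamma$ vanishes on $\widetilde Z$, hence on $Z\setminus\{x\}$. So it comes from $H^i_x(Z,\OO_Z)$ and lifts as well. This proves that $P/J$ is cohomologically full.

If $P_s/J_s$ were $F$-full, the maps $\Ext^q_{P_s}(P_s/J_s,P_s)\to H^q_{J_s}(P_s)$ would be injective. Sheafifying and taking stalks at $x_s$ would show that $\OO_{Z_s,x_s}$ is $F$-full. By Theorem \ref{thm_local}, this fails for almost all $s$.
\end{proof}

\end{document}
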